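\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\operatorname{wt}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}

\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A hierarchy for quantum $K$-theory]{An integrable hierarchy for quantum $K$-theory in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a hierarchy of commuting evolutionary PDEs that governs the $K$-theoretic Gromov--Witten invariants, in all genera, of any smooth projective variety without odd cohomology. The total descendant potential is a tau-function of this hierarchy, and all its two-point functions are differential polynomials in the dependent variables. Such a hierarchy was previously known only in genus $0$.

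Our hierarchy has countably many dependent variables, and we prove that this is unavoidable. For no target variety, not even for a point, is the $K$-theoretic potential a tau-function of a hierarchy of KdV or discrete KdV type with finitely many dependent variables. The two results answer a question of Y.-P.~Lee on the $K$-theoretic analogue of Witten's conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we find an integrable hierarchy behind the quantum $K$-theory of Givental and Lee~\cite{Giv1,Lee} in all genera. It is local in the sense of Dubrovin and Zhang, but it has infinitely many dependent variables, and we prove that finitely many are never enough.

Background on quantum $K$-theory can be found in~\cite{Giv1,Giv3,GivTon,Lee}, and on hierarchies of topological type in~\cite{BurPosSha,BurSha,DubZha}. The results of these papers that enter our proofs are stated below in the form in which we use them.

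\subsection{Quantum $K$-theory and integrability}

By the Witten--Kontsevich theorem~\cite{Kon,Wit}, the Gromov--Witten theory of a point is governed by the KdV hierarchy. Dubrovin and Zhang~\cite{DubZha} proposed a generalization to other targets. It rests on the following property of the potential $F=\sum\eps^{2g}F_g$. There are a direction $\d_x$ and finitely many functions $w_j=\d_x\d_jF$ such that every second derivative of $F$ is a series in $\eps^2$, whose coefficient of $\eps^{2g}$ is a differential polynomial of degree $2g$ in the $w_j$. The $w_j$ then solve a system of commuting evolutionary PDEs, and $\exp(F/\eps^2)$ is called a tau-function of this system. This polynomiality was proved for semi-simple cohomological field theories by Buryak, Posthuma, and Shadrin~\cite{BurPosSha}. For arbitrary ones it follows from tautological relations conjectured by Buryak and Shadrin~\cite{BurSha} and proved by Blot, Lewa\'nski, Sauvaget, and Shadrin~\cite{BloLewSha,BloSauSha}.

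Quantum $K$-theory replaces intersection numbers on the moduli spaces of stable maps by holomorphic Euler characteristics. In the introduction to~\cite{Lee}, Lee names the link with integrable systems as one of the main motivations for the theory. He leaves open the relation between the full quantum $K$-theory of a point and a discrete KdV hierarchy.

In genus $0$, Milanov and Tonita~\cite{MilTon} proved that the $K$-theoretic invariants are governed by a hierarchy of hydrodynamic type. In higher genera there are formulas that reduce them to cohomological invariants, due to Tonita~\cite{Ton2} and Givental~\cite{Giv3}, and to genus $0$ invariants of another target, due to Chou, Herr, and Lee~\cite{ChoHerLee}. To our knowledge, no hierarchy beyond genus $0$ has been found for any target.

\subsection{Roots of unity and dependent variables}

The new feature of $K$-theory is that Euler characteristics see the automorphisms of curves. An insertion is a Laurent polynomial in the cotangent line bundle, and an invariant depends on the germs of this polynomial at the roots of unity by which automorphisms rotate the cotangent line~\cite{GivTon}. As the genus grows, more roots of unity take part.

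We show that they appear too fast for a hierarchy of the usual kind. To express all second derivatives of the potential up to order $\eps^k$ one needs at least about $k^2/(2\log k)$ functions (Theorem~\ref{thm:infinite}). Finitely many dependent variables and their derivatives supply only $O(k)$ functions. So the potential is not a tau-function of the discrete KdV hierarchy, nor of any other hierarchy of this type with finitely many components. This holds for every target.

A hierarchy does exist once the roots of unity get dependent variables of their own (Theorem~\ref{thm:main}). These variables are two-point functions of the permutation-equivariant theory of~\cite{Giv3}, and the space derivative is the insertion of $1/(1-\xi L)$ for a generic number $\xi$. The hierarchy governs the whole permutation-equivariant theory, and in particular the ordinary one. No semi-simplicity is needed. The jets of the dependent variables satisfy no relations, so the equations are uniquely determined by the potential and the choice of variables, and they are compatible for arbitrary initial data.

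In the construction of the hierarchy we assume that the target has no odd cohomology. We obtain commuting flows, conservation laws, and a tau-structure; we make no claim about a Hamiltonian structure.

\subsection{Gluing of hierarchies}

Givental's formula~\cite{Giv3} obtains the $K$-theoretic potential of $X$ from twisted cohomological potentials of the orbifolds $X\times B\Z_M$, $M\geq 1$. One multiplies them and applies the exponential of a second order differential operator. Each factor has a Dubrovin--Zhang hierarchy, so we have to show that the operator does not destroy locality.

For this we use a technique of~\cite{BurPosSha}: we compute the infinitesimal change of the two-point functions and integrate the resulting ODE. In~\cite{BurPosSha} the operator belongs to the Lie algebra of the Givental group, so its coefficients have a special form. We need an arbitrary symmetric matrix of coefficients, which couples infinitely many theories with different genus parameters. We deform the flows together with the two-point functions, on a fixed ring, and choose the space variable only at the end. Convergence comes from an estimate for the ramification of cyclic covers.

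\subsection{Organization of the paper}

Section~\ref{sec:potential} contains the definition of the $K$-theoretic potential and Givental's formula. In Section~\ref{sec:tau} we describe the hierarchy of the product of the twisted theories. In Section~\ref{sec:deformation} we deform this hierarchy and its distinguished solution, and in Section~\ref{sec:unique} we show that the solution determines the equations. The hierarchy of quantum $K$-theory is obtained in Section~\ref{sec:main}. In Section~\ref{sec:infinite}, which does not use Givental's formula, we prove the lower bound on the number of dependent variables.


\section{The potential of quantum $K$-theory}\label{sec:potential}

Let $X$ be a connected smooth complex projective variety, $K=K^0(X)\otimes\C$ its topological $K$-theory, and $\Lambda$ its Novikov ring, that is, the ring of complex formal series in $Q^d$, where $d$ is an effective curve class. Except in Section~\ref{sec:correlators} and Section~\ref{sec:infinite}, we assume that $H^{\mathrm{odd}}(X,\C)=0$.

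\subsection{Correlators}\label{sec:correlators}

We follow~\cite[Section 1]{Giv3}. An \emph{input} is a Laurent polynomial $\phi=\sum_l\kappa_lq^l\in K[q,q^{-1}]$ together with an integer $r\geq 1$, its \emph{length}.

Let $\phi_1,\dots,\phi_n$ be inputs of lengths $r_1,\dots,r_n$. Consider the moduli space of stable maps to $X$ of genus $g$ and degree $d$ with $\sum r_i$ marked points, and a permutation of these points with cycles of lengths $r_1,\dots,r_n$. At each point of the $i$-th cycle insert $\phi_i(L)$, where $\phi(L)=\sum_l\mathrm{ev}^*(\kappa_l)L^l$ and $L$ is the cotangent line bundle. Multiply by the virtual structure sheaf. The supertrace of the permutation on the cohomology, divided by $r_1\cdots r_n$, is denoted by $\langle\phi_1,\dots,\phi_n\rangle_{g,d}$. It is additive in each input, and we extend it $\C$-linearly. If all lengths are $1$, it is the holomorphic Euler characteristic studied in~\cite{Lee}.

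Let $t_r$ be the general input of length $r$. Its coordinates are independent formal variables. We put
\begin{align}
\F_g(t_1,t_2,\dots)&:=\sum_{d,n}\frac{Q^d}{n!}\sum_{r_1,\dots,r_n}\langle t_{r_1},\dots,t_{r_n}\rangle_{g,d},\\
\log\D_X&:=\sum_{k\geq 1}\sum_{g\geq 0}\frac{\eps^{2k(g-1)}}{k}\,\F_g(t_k,t_{2k},\dots)\Big|_{Q^d\mapsto Q^{kd}}.
\end{align}
The series $\D_X$ is the \emph{total descendant potential}. The potential of ordinary quantum $K$-theory is
\begin{equation}\label{eq:ordinary}
F_X:=\sum_{g\geq 0}\eps^{2g}\F_g(t_1,0,0,\dots).
\end{equation}
Up to terms independent of $t_1$, it is the restriction of $\eps^2\log\D_X$ to $t_2=t_3=\dots=0$.

For an input $\phi$ of length $r$, we denote by $\d_\phi$ the derivative with respect to $t_r$ in the direction $\phi$, and we put $\nabla_\phi:=\eps^r\d_\phi$.

\subsection{The twisted theories}\label{sec:twisted}

Let $\Z_M$ be the cyclic group of order $M$, written multiplicatively. The state space of $X\times B\Z_M$ is a sum of \emph{sectors},
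\[
H_M=\bigoplus_{h\in\Z_M}H^*(X,\C)\,[h].
\]
Fix a basis $\gamma_\alpha$ of $H^*(X,\C)$. Let $I_M$ index the basis $e_a=\gamma_\alpha[h]z^k$ of $H_M[z]$, and let $y^a$ be the corresponding coordinates, $\d_a=\d/\d y^a$. For such an index $a$ we write
\[
M_a=M,\qquad h_a=h,\qquad k_a=k,\qquad r_a=M/\operatorname{ord}(h).
\]
Let $I=\bigsqcup_M I_M$, and let $J\subset I$ be the set of indices with $k_a=0$. The index of $e_jz^k$, $j\in J$, is denoted by $(j,k)$. We call $a$ and $y^a$ \emph{ramified} if $h_a\neq 1$. In that case $r_a\leq M_a/2$.

Let $\D^{tw}_M(y,\hbar)$ be the twisted potential of $X\times B\Z_M$ defined in~\cite{Giv3}. It is a generating function of descendant integrals, with $z$ standing for the $\psi$-class. The virtual class is multiplied by invertible multiplicative characteristic classes of three kinds. They are applied to (A)~index bundles, (B)~push-forwards from the universal curve of $1-L^{-1}$ times a character of $\Z_M$, and (C)~push-forwards of sheaves supported at the nodes. Let $Z_M$ be the potential in which only the classes (A) and (B) are kept.

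We need only the general shape of the effect of these classes, which is known from~\cite{CoaGiv,Tse,Ton1}; see also~\cite{Giv3} and~\cite[Section 2.2]{MilRoq}. The classes (C) give
\begin{equation}\label{eq:type-C}
\D_M^{tw}=\exp\Big(\frac\hbar2\sum_{a,b\in I_M}V_M^{ab}\d_a\d_b\Big)Z_M,
\end{equation}
where $V_M$ is a symmetric complex matrix and $V_M^{ab}=0$ unless $h_ah_b=1$.

The degree zero part of the classes (B) is a factor of the form $\mathrm{const}^{2g-2+n}$. This factor and the classes (A) define a cohomological field theory on $H_M$ with coefficients in $\Lambda$. It has a metric $\eta$, which pairs the sectors $h$ and $h^{-1}$, and a flat unit $\un$, which is a multiple of $[1]$. Let $F^M=\sum_g\hbar^gF^M_g$ be its potential, formed with the $\psi$-classes of $\oM_{g,n}$.

The rest of the classes (B) amounts to a translation by a series $\beta\in z^2\C[[z]]\un$. Put $y(z)=\sum y^ae_a$. The relation between descendants and ancestors~\cite{KonMan,Giv2,CoaGiv} now gives, up to terms independent of $y$,
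\begin{equation}\label{eq:ancestor}
\begin{gathered}
\hbar\log Z_M=W(y)+F^M(\sigma(y)),\\
\sigma(y):=\big[S(z)\big(y(z)+\beta(z)-z\un\big)\big]_++z\un .
\end{gathered}
\end{equation}
Here $W$ has degree at most $2$ in $y$, and $S=1+S_1z^{-1}+S_2z^{-2}+\dots$. Both are built from two-point invariants of genus $0$ and non-zero degree.

We list the properties that we use.
\begin{itemize}
\item[(P1)] $W$ and all $S_k$ vanish at $Q=0$. The coefficient of each $Q^d$ in $W$ and in $S$ is a finite sum. The operators $S_k$ preserve the sectors.
\item[(P2)] In $F^M$ and in $\hbar\log Z_M$, the part of degree $n$ in $y$ of the coefficient of $\hbar^gQ^d$ is a polynomial. It is zero if $g=d=0$ and $n\leq 2$. A monomial $y^{a_1}\cdots y^{a_n}$ can occur only if $h_{a_1}\cdots h_{a_n}=1$.
\item[(P3)] At $Q=0$, each element $[h]$ is invertible in the Frobenius algebra~$H_M$.
\end{itemize}
The first two follow from stability, the finite dimension of the moduli spaces, and the monodromy condition for $\Z_M$-covers. For (P3), the three-pointed moduli spaces of genus $0$ and degree $0$ are gerbes over $X$, and the twisting classes are invertible. So the product with $[h]$ maps the sector $h'$ to the sector $hh'$ by multiplication by an invertible class of $X$.

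\emph{From now on, $Q^d$ is replaced by $Q^{Md}$ in all objects of the $M$-th theory.}

\subsection{The adelic formula}

In~\cite{Giv3}, the elements $h\in\Z_M$ of order $m$ are put in bijection $h\mapsto\zeta_h$ with the primitive $m$-th roots of unity. An input $\phi=\sum\kappa_lq^l$ of length $r$ defines numbers $\phi^a$, $a\in I$, as follows. We put $\phi^a=0$ if $r_a\neq r$. For every $m\geq 1$ and every $h\in\Z_{rm}$ of order $m$, we put
\begin{equation}\label{eq:adelic-map}
\sum_{a\in I_{rm},\ h_a=h}\phi^ae_a=\sum_l\mathrm{ch}(\Psi^r\kappa_l)\,\zeta_h^{-l}\exp(lrz/m)\,[h],
\end{equation}
where $\Psi^r$ is the Adams operation. So the $\phi^a$ encode the expansions of $\phi$ at all roots of unity. The map $\mathrm{ch}\circ\Psi^r$ is an isomorphism. By the Chinese remainder theorem, we obtain:
\begin{itemize}
\item[(P4)] Any finitely many of the numbers $\phi^a$ with $r_a=r$ can be prescribed arbitrarily by a choice of an input $\phi$ of length $r$.
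\end{itemize}

For ramified $a$, let $\delta^a$ be the number $\phi^a$ for the input $\phi=1-q$ of length $r_a$. For unramified $a$, let $\delta^a=0$. We put
\begin{equation}
\tilde y^a:=\eps^{M_a-r_a}(y^a+\delta^a),\qquad \nabla_a:=\eps^{r_a}\d_a .
\end{equation}
We denote the substitution $y^a=(t_{r_a})^a$ by $y=y(t)$. It turns $\sum_a\phi^a\nabla_a$ into $\nabla_\phi$.

\begin{theorem}[Givental~{\cite[Main Theorem]{Giv3}}]\label{thm:Givental}
There is a symmetric complex matrix $V_0^{ab}$, $a,b\in I$, with $V_0^{ab}=0$ for $r_a\neq r_b$, such that, up to a factor independent of $t$,
\begin{equation}
\D_X=\Big[\exp\Big(\frac12\sum_{a,b}V_0^{ab}\nabla_a\nabla_b\Big)\prod_{M\geq 1}\D_M^{tw}(\tilde y,\eps^{2M})\Big]_{y=y(t)}.
\end{equation}
\end{theorem}

The right hand side is understood by Wick's rule, as the exponential of a sum over connected graphs. We have written out the dilaton shifts and the powers of $\eps$ according to items 1, 5, and 6 of the introduction to~\cite{Giv3}. Only the resulting equality of the second logarithmic derivatives will be used.

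Under the substitution $(y,\hbar)\mapsto(\tilde y,\eps^{2M})$, the operator $\hbar\d_a\d_b$ in~\eqref{eq:type-C} becomes $\nabla_a\nabla_b$. Put $V=V_0+\sum_{M\geq1}V_M$. We still have $V^{ab}=0$ for $r_a\neq r_b$, and the formula takes the form
\begin{equation}\label{eq:Wick}
\begin{gathered}
\D_X=\big[e^{\Delta}e^{\Phi}\big]_{y=y(t)},\\
\Delta:=\frac12\sum_{a,b}V^{ab}\nabla_a\nabla_b,\qquad
\Phi:=\sum_{M\geq 1}\log Z_M(\tilde y,\eps^{2M}).
\end{gathered}
\end{equation}


\section{The hierarchy associated to the twisted theories}\label{sec:tau}

In this section we describe the differential equations satisfied by $\Phi$.

\subsection{Weights and tau-structures}

Fix an ample integral class $\omega$ on $X$, and introduce variables $u_{j,n}$, $j\in J$, $n\geq 0$. We assign weights
\begin{equation}
\wt Q^d=2\int_d\omega,\qquad \wt u_{j,n}=M_j+n,\qquad\wt\eps=2,\qquad\wt y^a=r_a .
\end{equation}
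Let $\B$ be the ring of series in $Q$ and $u_{j,n}$, and let $\R$ be the ring of series in $Q$, $\eps$, and $y^a$. In both cases we require the part of each weight to be a finite sum of monomials. For $\B$ this is automatic, so $\B=\Lambda[[u_{j,n}]]$.

We denote by $\B^k$ and $\R^k$ the ideals of series without terms of weight less than $k$. Convergence refers to these filtrations. An operator \emph{raises the weight by $k$} if it maps $\B^l$ to $\B^{l+k}$ for all $l$, and similarly for $\R$. The substitution $y=y(t)$ is a well-defined homomorphism $\R\to\Lambda[[\eps,t]]$.

The following is a version of the notion of a tau-structure~\cite{DubZha} in which no space variable is singled out.

\begin{definition}\label{def:tau}
A \emph{tau-structure} on $\B$ consists of $\Lambda$-linear derivations $D_a$ that raise the weight by $1$, and elements $\Omega_{ab}=\Omega_{ba}\in\B^1$, where $a,b\in I$, such that
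\begin{equation}\label{eq:tau}
[D_a,D_b]=0,\qquad D_a\Omega_{bc}=D_b\Omega_{ac}.
\end{equation}
We also require that, for every $N$ and every $f\in\B$, all but finitely many of the $\Omega_{ab}$ and all but finitely many of the $D_af$ lie in $\B^N$.
\end{definition}

By the last condition, $D_\phi:=\sum\phi^aD_a$ and $\Omega_{\phi\psi}:=\sum\phi^a\psi^b\Omega_{ab}$ make sense for arbitrary families of complex numbers $\phi^a$ and $\psi^b$. They satisfy~\eqref{eq:tau} as well.

\subsection{A single cohomological field theory}

Fix $M$, and let all indices lie in $I_M$. Let $\d_\un$ be the derivative along the unit, and put $u_j:=\d_\un\d_jF^M$ for $j\in J$. Besides the weight we use the \emph{differential degree}, $\deg u_{j,n}=n$.

\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{BurSha}, \cite{BloSauSha}}]\label{thm:DZ}
There are $\bar\Omega^{[g]}_{ab}$, polynomial in $u_{j,n}$ for $n\geq 1$ and homogeneous of differential degree $2g$, with coefficients in $\Lambda[[u_{j,0}]]$, such that
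\begin{equation}\label{eq:DZ}
\d_a\d_bF^M=\sum_{g\geq 0}\hbar^g\,\bar\Omega^{[g]}_{ab}\Big|_{u_{j,n}=\d_\un^nu_j}.
\end{equation}
\end{theorem}

This is true for every cohomological field theory with a flat unit. It is deduced from relations in the tautological ring of $\oM_{g,n}$, so the ring of coefficients plays no role.

Put $\bar\Omega_{ab}:=\sum_g\bar\Omega_{ab}^{[g]}\in\B$. Define derivations $\d$ and $\bar D_a$ by
\begin{equation}
\d u_{j,n}=u_{j,n+1},\qquad \bar D_au_{j,n}=\d^{n+1}\bar\Omega_{ja}.
\end{equation}
They act by zero on the variables of the other theories. Let $c_{ab}^j$ be the structure constants of $H_M$ at $Q=0$, extended by zero if $a\notin J$ or $b\notin J$.

\begin{lemma}\label{lemma:single}
We have $\bar\Omega_{ab}=\bar\Omega_{ba}$, and $\bar D_a$, $\bar\Omega_{ab}$ satisfy~\eqref{eq:tau}. All terms of $\bar\Omega_{ab}$ have weight at least $\frac29(k_a+k_b)$, and
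\begin{equation}\label{eq:linear}
\bar\Omega_{ab}\equiv\sum_jc_{ab}^ju_{j,0}\mod\B^{M+1}.
\end{equation}
\end{lemma}

\begin{proof}
By the order of a series in $\hbar$ and $y$ we mean its lowest total degree in these variables. The unit axiom gives
\[
\d_\un^nu_j=\delta_{n,1}\eta(\un,e_j)+\sum_i\eta_{ij}y^{(i,n)}+(\text{terms of order at least }2).
\]
Expand a series in $\hbar$ with differential polynomial coefficients in the variables $\hbar$ and $u_{j,n}-\delta_{n,1}\eta(\un,e_j)$. The substitution $u_{j,n}=\d^n_\un u_j$ acts on its lowest order part by an invertible linear change of variables. So it preserves the order, and in particular it is injective.

The substitution $u_{j,n}=\hbar^{n/2}\d^n_\un u_j$ takes $\bar\Omega_{ab}$ to $\d_a\d_bF^M$, and it takes $\bar D_a$ to $\hbar^{1/2}\d_a$. Therefore $\bar\Omega_{ab}$ and $\bar D_a\bar\Omega_{bc}$ are symmetric in all indices. Since $\bar D_a$ commutes with $\d$, the expression $\bar D_a\bar D_bu_{j,n}=\d^{n+1}\bar D_a\bar\Omega_{jb}$ is symmetric in $a$ and $b$. This proves~\eqref{eq:tau}.

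By dimension, a term of $\d_a\d_bF^M$ of degree $g$ in $\hbar$ and $n$ in $y$ satisfies $k_a+k_b\leq 3g-1+n$. So the order of $\d_a\d_bF^M$ is at least $(k_a+k_b)/3$. Suppose that $\bar\Omega^{[g]}_{ab}$ has a non-zero component of degree $l$ in the variables $u_{j,0}$. This component is a polynomial of total degree at most $l+2g$. So it contributes a term of order at most $l+3g$, which cannot cancel against the other pairs $(g,l)$. Hence $l+3g\geq(k_a+k_b)/3$. The weight of the component is at least $l+2g\geq\frac29(k_a+k_b)$.

Finally, the only monomials of weight at most $M$ in the $M$-th theory are $1$ and the $u_{j,0}$. Their coefficients are read off from $F_0^M$, which starts with the cubic terms. This gives~\eqref{eq:linear}.
\end{proof}

\subsection{The product of all theories}

For $a,b\in I_M$, let $S_a^b$ be the matrix of the linear part of $\sigma$, so that $[Se_a]_+=\sum_bS_a^be_b$. We define
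\begin{equation}\label{eq:initial}
D_a:=\sum_bS_a^b\bar D_b,\qquad\Omega_{ab}:=\d_a\d_bW+\sum_{c,d}S_a^cS_b^d\,\bar\Omega_{cd}.
\end{equation}
These sums are finite. If $M_a\neq M_b$, we put $\Omega_{ab}=0$.

\begin{proposition}\label{prop:initial}
Formulas~\eqref{eq:initial} define a tau-structure on $\B$. We have $\Omega_{ab}\in\B^{M_a}$. For $a,b\in I_M$ we have $\Omega_{ab}\equiv\bar\Omega_{ab}$ modulo $\B^{M+1}$, and $D_a-\bar D_a$ raises the weight by $2$.
\end{proposition}

\begin{proof}
The identities~\eqref{eq:tau} follow from Lemma~\ref{lemma:single}. Since $\bar\Omega_{ja}\in\B^M$, the derivation $\bar D_a$ raises the weight by $1$. By (P1), $\d_a\d_bW$ and $S_a^b-\delta_a^b$ lie in $\B^{2M}$, where $\delta_a^b$ is the Kronecker symbol. This gives the statements about weights.

It remains to check the finiteness conditions, and we may do this for a fixed $M$. Let $k_a\to\infty$. In a term $S_a^c\bar\Omega_{cd}$, either $k_c\geq k_a/2$, or $S_a^c$ is an entry of some $S_k$ with $k\geq k_a/2$. In the first case the term tends to zero by Lemma~\ref{lemma:single}, and in the second case by (P1). Also $\d_a\d_bW\to0$ by (P1). All this is uniform in the other indices, so $\Omega_{ab}\to0$ and $D_au_{j,n}\to 0$.
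\end{proof}

\subsection{The distinguished solution}

The series $\Phi$ contains arbitrarily negative powers of $\eps$. We work with its rescaled first derivatives
\begin{equation}
G_a:=\eps^{2r_a}\d_a\Phi .
\end{equation}

\begin{lemma}\label{lemma:ramified}
Let $a,b_1,\dots,b_l\in I_M$ be ramified, and let $h_ah_{b_1}\cdots h_{b_l}=1$. Then $l\geq 1$. The sum $\sum_i(M-r_{b_i})$ equals $M-r_a$ if $l=1$, and it is at least $7M/6$ if $l\geq2$.
\end{lemma}

\begin{proof}
The cases $l\leq1$ are clear. Each summand is at least $M/2$, which settles $l\geq 3$. A cyclic group has at most one element of order $2$, and $h_a\neq1$. So for $l=2$ one of $h_{b_1}$, $h_{b_2}$ has order at least $3$, and the sum is at least $M/2+2M/3$.
\end{proof}

\begin{lemma}\label{lemma:G}
We have $G_a\in\R^{r_a+1}$. For each $N$, all but finitely many of the $G_a$ lie in $\R^N$.
\end{lemma}

\begin{proof}
Let $M=M_a$ and $r=r_a$. Then $G_a$ is $\eps^{r-M}$ times the value of $\d_a(\hbar\log Z_M)$ at $(\tilde y,\eps^{2M})$. Consider a monomial of $\d_a(\hbar\log Z_M)$. After the substitution, each of its variables has weight at least $M$. A factor $\hbar$ or $Q^{Md}$ with $d\neq 0$ has weight at least $2M$. By (P2), the monomial contains such a factor or at least two variables.

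If $a$ is unramified, then $r=M$, and we get weight at least $2M$.

If $a$ is ramified, we apply Lemma~\ref{lemma:ramified} to the ramified variables of the monomial. If there is only one, its power of $\eps$ cancels $\eps^{r-M}$, and the other factors have weight at least $M\geq r+M/2$. If there are several, the contribution to $G_a$ is divisible by a power of $\eps$ with exponent at least $r+M/6$.

In all cases no negative power of $\eps$ remains, and the weight is at least $r+M/3$. For fixed $M$ and bounded weight, only finitely many triples $(g,n,d)$ contribute. By (P2) they involve finitely many monomials, and so finitely many indices $a$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:rho0}
There is a homomorphism of $\Lambda$-algebras $\rho_0\colon\B\to\R$ with $\rho_0(\B^k)\subset\R^k$ and
\begin{equation}\label{eq:rho0}
\rho_0(u_{j,n})=\eps^{Mn}\,(\d_\un^nu_j)(\sigma(\tilde y),\eps^{2M}),\qquad M=M_j .
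\end{equation}
It satisfies $\rho_0D_a=\nabla_a\rho_0$ and $\eps^{r_b}\rho_0(\Omega_{ab})=\nabla_aG_b$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the ring of formal series in $\hbar$, $Q^{Md}$, $y^{(i,0)}$, $y^{(i,1)}$ whose coefficients are polynomials in $y^{(i,k)}$, $k\geq 2$. A monomial $\hbar^gy^{a_1}\cdots y^{a_n}$ of $F^M$ satisfies $\sum(k_{a_i}-1)\leq 3g-3$. So all derivatives of $F^M$ lie in $\mathcal T$, and each monomial of $u_j$ contains $\hbar$ or some $y^{(i,0)}$. In particular,~\eqref{eq:DZ} holds in $\mathcal T$.

Since $\beta=O(z^2)$, the components of $\sigma(\tilde y)$ with $k\leq1$ lie in $\R^M$. The other components lie in $\R$. So evaluation at $(\sigma(\tilde y),\eps^{2M})$ is a continuous homomorphism $\mathcal T\to\R$, and it takes $u_j$ to $\R^M$. For $n\geq1$, the factor $\eps^{Mn}$ has weight $2Mn\geq M+n$. So $\rho_0$ is well defined and respects the filtrations.

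On functions of $\sigma(\tilde y)$, the operator $\nabla_a$ acts as $\eps^M\sum_bS_a^b\d_b$. The two identities now follow from~\eqref{eq:DZ} and~\eqref{eq:ancestor}.
\end{proof}


\section{Deformation formulas}\label{sec:deformation}

In this section we follow the tau-structure and its solution along the family $e^{s\Delta}e^{\Phi}$, from $s=0$ to $s=1$. A dot denotes the derivative in $s$, and a superscript $(k)$ denotes the coefficient of $s^k$.

\subsection{Deformation of the tau-structure}

Consider the system
\begin{align}
\dot D_a&=\sum_{c,d}V^{cd}\,\Omega_{ac}D_d,\label{eq:def-D}\\
\dot\Omega_{ab}&=\sum_{c,d}V^{cd}\Big(\Omega_{ac}\Omega_{db}+\frac12D_cD_d\Omega_{ab}\Big).\label{eq:def-Omega}
\end{align}

\begin{theorem}\label{thm:deformation}
Let $V$ be any symmetric complex matrix, and take any tau-structure as the initial condition. Then the system~\eqref{eq:def-D}, \eqref{eq:def-Omega} has a unique solution in power series in $s$.

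Suppose that, for some $a$ and some $N\geq1$, we have $\Omega^{(0)}_{ab}\in\B^N$ for all $b$. Then, for $k\geq1$,
\begin{equation}\label{eq:estimate}
\Omega_{ab}^{(k)}\in\B^{N+k},\qquad D_a^{(k)}\text{ raises the weight by }N+k .
\end{equation}
The solution converges at $s=1$, and its value there is a tau-structure.
\end{theorem}

\begin{proof}
The system expresses the coefficients of $s^{k+1}$ through the previous ones. Suppose that the latter are defined, that the $\Omega_{ab}^{(i)}$ are symmetric, and that~\eqref{eq:estimate} holds for them.

We can always take $N=1$. So $\Omega^{(i)}_{ab}\in\B^{i+1}$, and $D_a^{(i)}$ raises the weight by $i+1$, for $0\leq i\leq k$. We can also take $N$ arbitrarily large for all but finitely many $a$. So $D_a^{(i)}$ and $\Omega^{(i)}_{ab}$ satisfy the finiteness conditions of Definition~\ref{def:tau}.

It follows that the sums over $c$ and $d$ converge. For instance, for given $f$ and $N'$, we have $D^{(j)}_df\in\B^{N'}$ for almost all $d$. For each of the remaining $d$, we have $D^{(i)}_cD_d^{(j)}f\in\B^{N'}$ for almost all $c$.

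Now $\Omega_{ac}^{(i)}D_d^{(k-i)}$ raises the weight by $N+k+1$. The products $\Omega_{ac}^{(i)}\Omega_{db}^{(k-i)}$ and the terms $D_c^{(i)}D_d^{(j)}\Omega_{ab}^{(k-i-j)}$ lie in $\B^{N+k+1}$. The right hand side of~\eqref{eq:def-Omega} is symmetric in $a$ and $b$. This completes the induction. The estimate~\eqref{eq:estimate} gives the convergence at $s=1$ and the finiteness conditions there.

It remains to prove~\eqref{eq:tau}. Suppose that it holds modulo $s^k$, $k\geq1$. Then $\Omega_{abe}:=D_a\Omega_{be}$ is symmetric in all indices modulo $s^k$, and we have, modulo $s^k$,
\begin{align*}
\frac{d}{ds}[D_a,D_b]&\equiv\sum_{c,d}V^{cd}\big(D_a\Omega_{bc}-D_b\Omega_{ac}\big)D_d\equiv0,\\
\frac{d}{ds}D_a\Omega_{be}&\equiv\sum_{c,d}V^{cd}\Big(\Omega_{ac}\Omega_{dbe}+\Omega_{bc}\Omega_{dae}+\Omega_{ec}\Omega_{dab}+\frac12D_cD_d\Omega_{abe}\Big).
\end{align*}
The last expression is symmetric in $a$ and $b$. So~\eqref{eq:tau} holds modulo $s^{k+1}$.
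\end{proof}

\begin{remark}
This system plays the role of the deformation formula of~\cite[Section 4]{BurPosSha}. There the two-point functions are rewritten at each moment in the current dependent variables, which produces additional terms. Here the coordinates on $\B$ stay fixed and the flows change, as in a reciprocal transformation.
\end{remark}

From now on, $V$ is the matrix in~\eqref{eq:Wick} and the initial condition is~\eqref{eq:initial}. We denote the resulting tau-structure at $s=1$ by $\hat D_a$, $\hat\Omega_{ab}$.

\subsection{Deformation of the solution}

The series $\Phi_s=\log(e^{s\Delta}e^\Phi)$ is the sum over connected graphs with a factor $s$ for each edge. Cutting an edge, we obtain
\[
\dot\Phi_s=\Delta\Phi_s+\frac12\sum_{c,d}V^{cd}\,\nabla_c\Phi_s\,\nabla_d\Phi_s .
\]
Recall that $V^{cd}=0$ for $r_c\neq r_d$. So the functions $G_b(s)=\eps^{2r_b}\d_b\Phi_s$ satisfy
\begin{equation}\label{eq:def-G}
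\dot G_b=(\Delta+Y)G_b,\qquad Y:=\sum_{c,d}V^{cd}G_c\,\d_d .
\end{equation}

This equation determines the coefficients $G_b^{(k)}$ recursively. The operator $\Delta$ raises the weight by $2$. Starting from Lemma~\ref{lemma:G}, we get two statements by a simultaneous induction on $k$. First, if $G^{(0)}_b\in\R^N$, then $G_b^{(k)}\in\R^{N+k}$. Second, the sum $\sum_cV^{cd}G_c^{(k)}$ converges to an element of $\R^{r_d+k+1}$, so that $Y^{(k)}$ is a derivation of $\R$ that raises the weight by $k+1$. In particular, the graph sum for $G_b(s)$ converges in $\R$ at $s=1$.

Let $U_s$ be the solution of $\dot U_s=YU_s$ with $U_0=\mathrm{id}$. Its coefficient of $s^k$ raises the weight by $k$. Since $Y$ is a derivation, $U_s$ is multiplicative. So $U_1$ is a $\Lambda[[\eps]]$-linear automorphism of $\R$. We put $\rho_s:=U_s\rho_0$.

\begin{theorem}\label{thm:solution}
We have
\begin{equation}\label{eq:solution}
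\rho_sD_a(s)=\nabla_a\rho_s,\qquad\eps^{r_b}\rho_s\big(\Omega_{ab}(s)\big)=\nabla_aG_b(s).
\end{equation}
\end{theorem}

\begin{proof}
For $s=0$ this is Proposition~\ref{prop:rho0}. Suppose that~\eqref{eq:solution} holds modulo $s^k$. All congruences below are modulo $s^k$. First,
\[
[\nabla_a,Y]=\sum_{c,d}V^{cd}(\nabla_aG_c)\,\d_d\equiv\sum_{c,d}V^{cd}\rho_s(\Omega_{ac})\nabla_d .
\]
By~\eqref{eq:def-D}, it follows that
\begin{align*}
\frac{d}{ds}(\rho_sD_a)&=Y\rho_sD_a+\sum_{c,d}V^{cd}\rho_s(\Omega_{ac})\,\rho_sD_d\\
&\equiv\big(Y\nabla_a+[\nabla_a,Y]\big)\rho_s=\frac{d}{ds}(\nabla_a\rho_s).
\end{align*}
By~\eqref{eq:def-G} and~\eqref{eq:def-Omega}, we also have
\begin{align*}
\frac{d}{ds}\nabla_aG_b&=(\Delta+Y)\nabla_aG_b+[\nabla_a,Y]G_b\\
&\equiv\eps^{r_b}\Big((\Delta+Y)\rho_s(\Omega_{ab})+\sum_{c,d}V^{cd}\rho_s(\Omega_{ac}\Omega_{db})\Big)\\
&\equiv\eps^{r_b}\big(Y\rho_s(\Omega_{ab})+\rho_s(\dot\Omega_{ab})\big)=\eps^{r_b}\frac{d}{ds}\rho_s(\Omega_{ab}).
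\end{align*}
So~\eqref{eq:solution} holds modulo $s^{k+1}$.
\end{proof}

Let $\rho\colon\B\to\Lambda[[\eps,t]]$ be $\rho_1$ followed by the substitution $y=y(t)$. Theorem~\ref{thm:solution} and formula~\eqref{eq:Wick} give, for all inputs $\phi$ and $\psi$,
\begin{equation}\label{eq:rho}
\rho\,\hat D_\phi=\nabla_\phi\,\rho,\qquad\rho(\hat\Omega_{\phi\psi})=\nabla_\phi\nabla_\psi\log\D_X .
\end{equation}


\section{Uniqueness of the equations}\label{sec:unique}

We now show that no information is lost when an element of $\B$ is evaluated on the $K$-theoretic solution.

\begin{proposition}\label{prop:unique}
The homomorphism $\rho$ is injective.
\end{proposition}

\begin{proof}
Give the coordinates of $t_r$ weight $r$. Then the substitution $y=y(t)$ preserves weights, and by (P4) it is injective on polynomials. So it is injective on $\R$. Since $U_1$ is an automorphism, it is enough to consider $\rho_0$.

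Put $m_{j,n}=M_j(n+1)-r_j$. By (P1), (P2), and Lemma~\ref{lemma:ramified}, the series~\eqref{eq:rho0} is divisible by $\eps^{m_{j,n}}$. Let $f_{j,n}(y)$ be the value of the quotient at $\eps=Q=0$. It comes from terms of genus $0$ and degree $0$. If $j$ is unramified, these terms contain no ramified variables. If $j$ is ramified, they contain exactly one, which belongs to the sector $h_j^{-1}$.

We claim that the linear parts of the $f_{j,n}$ are linearly independent. For $h_i=h_j^{-1}$, the coefficient of $y^{(i,k)}$ in $f_{j,n}$ is a sum over $l\geq0$ of integrals over $\oM_{0,n+l+3}$. The insertions are $e_j$, $e_iz^k$, $n+1$ units, and $l$ copies of $\beta$. Such an integral vanishes unless $k+2l\leq n+l$. So the coefficient is $0$ for $k>n$, and it is $\eta_{ij}$ for $k=n$. Other variables can occur in the linear part only if $j$ is ramified and they are unramified. The system is therefore triangular with invertible diagonal blocks, which proves the claim.

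Let $P\in\B$ be non-zero. Consider the grading in which $u_{j,n}$ has degree $m_{j,n}$, $\eps$ has degree $1$, $Q^d$ has degree $\wt Q^d$, and $y^a$ has degree $0$. Let $P_0$ be the lowest component of $P$. The component of $\rho_0(P)$ of the same degree is $P_0(Q,\eps^{m_{j,n}}f_{j,n})$. So it suffices to show that $P_0(Q,f_{j,n})\neq0$.

We have $m_{j,n}=0$ only if $n=0$ and $j$ is unramified, and in that case $f_{j,n}(0)=0$. Only finitely many of the other variables have degree below a given bound, so $P_0$ is a polynomial in them. We can therefore expand $P_0$ in the variables $u_{j,n}-f_{j,n}(0)$, and we get a non-zero series. Now give these variables degree $M_j$, and give $y^a$ degree $M_a$. For this grading, the lowest component of a non-zero coefficient of $Q^d$ is a polynomial. The substitution $u_{j,n}=f_{j,n}$ acts on it by an injective linear change of variables. Hence $P_0(Q,f_{j,n})\neq 0$.
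\end{proof}


\section{Polynomiality in all genera}\label{sec:main}

To turn the tau-structure into a system of PDEs, we have to choose the space variable and the dependent variables.

\subsection{The space variable}

Let $\xi\in\C$, $|\xi|<1$. We put
\begin{equation}
x:=\frac1{1-\xi q},\qquad\d_x:=\sum_{l\geq0}\xi^l\d_{q^l},
\end{equation}
where the inputs $q^l$ have length $1$. So $\d_x$ inserts $1/(1-\xi L)$ at a marked point that is not permuted.

The numbers $x^a$ are defined by~\eqref{eq:adelic-map}. Since $(q^l)^a$ grows polynomially in $l$, the series for $\d_x$ converges coefficientwise on the image of $\R$, and it corresponds to $\sum x^a\d_a$. From now on we count $x$ among the inputs of length $1$. Equations~\eqref{eq:rho} remain valid.

Let $x_M:=\sum_{j\in J\cap I_M}x^je_j\in H_M$. We call $\xi$ \emph{generic} if, for every $M$, the element $x_M$ is invertible in the algebra $H_M$ at $Q=0$.

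\begin{lemma}
All but countably many $\xi$ are generic.
\end{lemma}

\begin{proof}
There are finitely many algebra homomorphisms $\chi\colon H_M\to\C$, and $x_M$ is invertible if none of them vanishes on it. By~\eqref{eq:adelic-map},
\[
\chi(x_M)=\sum_{\operatorname{ord}(h)=M}\frac{\chi([h])}{1-\xi\zeta_h^{-1}} .
\]
The numbers $\zeta_h$ are distinct, and $\chi([h])\neq0$ by (P3). So this is a non-zero rational function of $\xi$.
\end{proof}

\subsection{The hierarchy}

Let $j\in J$. There are only finitely many $a$ such that, for some $b$, the element $\Omega_{ab}$ of~\eqref{eq:initial} does not lie in $\B^{M_j+1}$. By (P4), we can choose an input $\phi_j$ of length $r_j$ with $(\phi_j)^j=1$ and with $(\phi_j)^a=0$ for all such $a\neq j$. The dependent variables are
\begin{equation}\label{eq:w}
w_j:=\nabla_x\nabla_{\phi_j}\log\D_X,\qquad j\in J .
\end{equation}
Thus there are $\dim K$ dependent variables for each pair consisting of a length and a root of unity.

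Let $w_{j,n}$ be the corresponding jet variables, of differential degree $n$ and weight $M_j+n$. By a \emph{differential polynomial of degree $k$} we mean an element of $\Lambda[[w_{j,n}]]$ all of whose monomials have differential degree $k$. Only finitely many of its monomials have any given weight.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety without odd cohomology, and let $\xi$ be generic.
\begin{enumerate}
\item For any two inputs $\phi$, $\psi$, there is a unique series $\Omega^X_{\phi\psi}=\sum_{g\geq0}\eps^{2g}\Omega^{X,[g]}_{\phi\psi}$, where $\Omega^{X,[g]}_{\phi\psi}$ is a differential polynomial of degree $2g$, such that
\begin{equation}
\nabla_\phi\nabla_\psi\log\D_X=\Omega^X_{\phi\psi}\Big|_{w_{j,n}=\d_x^nw_j}.
\end{equation}
\item The evolutionary flows
\begin{equation}\label{eq:hierarchy}
\frac{\d w_j}{\d T_\phi}=\d_x\Omega^X_{\phi_j\phi},\qquad j\in J,
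\end{equation}
commute pairwise, identically in the jet variables. The expression $\d\Omega^X_{\phi\psi}/\d T_\chi$ is symmetric in $\phi$, $\psi$, $\chi$. In particular, all $\Omega^X_{x\psi}$ are conserved densities.
\item The functions~\eqref{eq:w} solve~\eqref{eq:hierarchy}, with $\d/\d T_\phi=\eps^{r-1}\d_\phi$ for an input $\phi$ of length $r$.
\end{enumerate}
\end{theorem}

In other words, $\D_X$ is a tau-function of the hierarchy~\eqref{eq:hierarchy}. Setting $t_r=0$ for $r\geq2$, we see that $\exp(F_X/\eps^2)$ is a tau-function for the flows of length $1$, whose times are the ordinary descendant variables.

\begin{proof}
Define elements of $\B$ by $w_{j,n}:=\hat D_x^n\,\hat\Omega_{x\phi_j}$. We claim that they are coordinates on $\B$.

Let $M=M_j$, and let $C_j^i=\sum_{a\in I_M}x^ac_{aj}^i$ be the matrix of multiplication by $x_M$. By~\eqref{eq:estimate} and the choice of $\phi_j$, we have $\hat\Omega_{x\phi_j}\equiv\sum_ax^a\Omega_{aj}$ modulo $\B^{M+1}$. Also by~\eqref{eq:estimate}, $\hat D_x-D_x$ raises the weight by $2$. So Proposition~\ref{prop:initial} and formula~\eqref{eq:linear} give
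\begin{align*}
\hat\Omega_{x\phi_j}&\equiv\sum_iC_j^iu_{i,0}&&\mod\B^{M+1},\\
\hat D_xu_{j,n}&\equiv\sum_iC_j^iu_{i,n+1}&&\mod\B^{M+n+2}.
\end{align*}
Therefore
\begin{equation}\label{eq:leading}
w_{j,n}\equiv\sum_i(C^{n+1})_j^i\,u_{i,n}\mod\B^{M+n+1}.
\end{equation}
Since $\xi$ is generic, $C$ is invertible. So the homomorphism $\Lambda[[w_{j,n}]]\to\B$ respects the weight filtrations and induces an isomorphism of the associated graded rings. Both rings are complete, so it is an isomorphism.

Next, let $\iota$ be the involution $u_{j,n}\mapsto(-1)^nu_{j,n}$. By Theorem~\ref{thm:DZ}, the initial condition~\eqref{eq:initial} is invariant under $(D_a,\Omega_{ab})\mapsto(-\iota D_a\iota,\iota\Omega_{ab})$. So is the system~\eqref{eq:def-D}, \eqref{eq:def-Omega}, and hence so is its solution. It follows that $\iota w_{j,n}=(-1)^nw_{j,n}$ and $\iota\hat\Omega_{\phi\psi}=\hat\Omega_{\phi\psi}$. Thus, in the coordinates $w_{j,n}$, the series $\hat\Omega_{\phi\psi}$ contains only monomials of even differential degree.

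For $P\in\Lambda[[w_{j,n}]]$, let $P^\eps$ be the result of replacing each $w_{j,n}$ by $\eps^nw_{j,n}$. By~\eqref{eq:rho}, we have $\rho(w_{j,n})=\eps^n\d_x^nw_j$. So $\rho(P)$ is the value of $P^\eps$ at $w_{j,n}=\d_x^nw_j$. We put $\Omega^X_{\phi\psi}:=(\hat\Omega_{\phi\psi})^\eps$. Part (1) follows from~\eqref{eq:rho} and Proposition~\ref{prop:unique}.

The derivation $\hat D_x$ takes $w_{j,n}$ to $w_{j,n+1}$. By~\eqref{eq:tau}, each $\hat D_\phi$ commutes with it, and $\hat D_\phi w_{j,0}=\hat D_x\hat\Omega_{\phi_j\phi}$. This means that
\[
(\hat D_\phi P)^\eps=\eps\,\frac{\d P^\eps}{\d T_\phi}.
\]
So part (2) is a restatement of~\eqref{eq:tau}, and part (3) is a restatement of the first equation in~\eqref{eq:rho}.
\end{proof}

\begin{remark}
The flow of a non-zero Laurent polynomial $\phi$ of length $1$ is non-zero. Indeed, let $\kappa(q-1)^k$ be the leading term of $\phi$ at $q=1$. The correlator $\langle\phi,\kappa',1,\dots,1\rangle_{0,0}$ with $k+3$ insertions equals $\chi(X,\kappa\otimes\kappa')$, which is non-zero for a suitable $\kappa'\in K$. So $\d_\phi$ does not annihilate all second derivatives of $F_X$.
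\end{remark}

\begin{example}[The point]
Let $X$ be a point. The $M$-th theory is a twisted theory of $B\Z_M$. By~\cite{JarKim,Tse}, it is obtained from $M$ copies of the Witten--Kontsevich tau-function by rescalings and the action of the Givental group. In this case Theorem~\ref{thm:DZ} is already contained in~\cite{BurPosSha}. So the Euler characteristics $\chi(\oM_{g,n},L_1^{d_1}\otimes\dots\otimes L_n^{d_n})$ are governed by a hierarchy glued from countably many copies of KdV, one for each character of each group $\Z_M$.
\end{example}

\subsection{Genus $0$}

In genus $0$ the extra dependent variables can be eliminated. We are left with a system of hydrodynamic type with $\dim K$ components, as in~\cite{MilTon}, although our space variable is different.

\begin{proposition}
Set $\eps=0$ and $t_r=0$ for $r\geq2$. Then all $w_j$ and all second derivatives of $\F_0(t_1,0,\dots)$ become power series over $\Lambda$ in the $\dim K$ functions $w_j$ with $M_j=1$.
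\end{proposition}

\begin{proof}
By~\eqref{eq:rho0}, $\rho(u_{j,n})$ is divisible by $\eps$ for $n\geq1$. Let $\R'\subset\R/\eps\R$ be the subring of series that do not depend on the $y^a$ with $r_a=1$. It contains the class of $\rho_0(u_{j,0})$ for $M_j\geq2$.

If $r_a=1$ and $r_c\geq2$, then $\d_aG_c=\eps^{r_c-1}\rho_s(\Omega_{ac})$ by~\eqref{eq:solution}, and this vanishes modulo $\eps$. So $Y$ and $U_1$ preserve $\R'$. After our specialization, $\rho(u_{j,0})$ therefore lies in $\Lambda$ for $M_j\geq2$. Hence every element of the image of $\rho$ is a series in the $\rho(u_{j,0})$ with $M_j=1$. By~\eqref{eq:leading}, we can replace these functions by the $w_j$ with $M_j=1$.
\end{proof}


\section{The number of dependent variables}\label{sec:infinite}

In this section we show that no such elimination is possible in all genera. Here $X$ is an arbitrary smooth projective variety, all inputs are Laurent polynomials of length $1$, and $F_X$ is the ordinary potential~\eqref{eq:ordinary}.

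\subsection{Curves with an automorphism of prime order}

\begin{lemma}\label{lemma:curve}
Let $p\geq5$ be a prime, and let $\zeta$ be a primitive $p$-th root of unity. Consider stable curves $(C,x_1,x_2,x_3)$ of genus $g\leq(p-1)/2$ with an automorphism $h$ that acts on the cotangent lines at $x_1$ and $x_2$ by $\zeta^{-2}$. Up to isomorphism, there is exactly one such pair. The curve is smooth of genus $(p-1)/2$, the quotient $C/h$ is rational, and $h$ acts on the cotangent line at $x_3$ by $\zeta$.
\end{lemma}

\begin{proof}
Let $C_1$ be the normalization of the component that contains $x_1$, and let $g_1$ be its genus. Then $h$ acts on $C_1$ with order $p$. Let $g'$ be the genus of the quotient and $f$ the number of fixed points. A cyclic cover cannot have exactly one branch point, so $f\geq2$. The Riemann--Hurwitz formula reads
\[
2g_1=2pg'+(f-2)(p-1).
\]
Since $2g_1\leq p-1$, we get $g'=0$ and $f\in\{2,3\}$.

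Suppose that $f=2$, so that $C_1$ is rational. By stability, it has a special point that is not fixed. This point is a branch of a node, and its orbit $O$ has $p$ elements. The opposite branches form an orbit $O'$ with $p$ elements, and $O'\neq O$ because $p$ is odd.

The degree of $\omega_C(x_1+x_2+x_3)$ is $2g+1\leq p$, and it is positive on every component. If $O'\subset C_1$, the degree on $C_1$ is at least $2p-1$. Otherwise it is at least $p-1$, and $O'$ lies either on one other component or on $p$ different ones. These contribute at least $p-2$. In all cases the total is at least $2p-3>p$, a contradiction.

So $f=3$ and $g_1=g=(p-1)/2$. Then $C$ is obtained from $C_1$ by attaching trees of rational curves, each with at least two marked points. The only possible tree is a single line that carries $x_2$ and $x_3$. But $h$ would act on this line trivially, contrary to the assumption at $x_2$. Hence $C=C_1$, and the marked points are the three fixed points.

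Write the three eigenvalues of $h$ as $\zeta^{k_1},\zeta^{k_2},\zeta^{k_3}$, with $k_i\in\mathbb F_p^*$. The local monodromies of the cover $C\to C/h$ are proportional to $1/k_1,1/k_2,1/k_3$. By the Riemann existence theorem, the pair $(C,h)$ exists if and only if $\sum1/k_i=0$, and it is then unique. For $k_1=k_2=-2$ this means $k_3=1$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:infinite}
Let $f_1,f_2,\ldots\in\Lambda[[\eps,t_1]]$ vanish at $Q=\eps=t_1=0$, and let $N(0)\leq N(1)\leq\dots$ be integers. Suppose that, for all inputs $\phi$ and $\psi$,
\begin{equation}\label{eq:assumption}
\d_\phi\d_\psi F_X=\sum_{k\geq0}\eps^kP^k_{\phi\psi}(f_1,\dots,f_{N(k)}),
\end{equation}
where the $P^k_{\phi\psi}$ are formal power series over $\Lambda$. Then, for every $k$,
\begin{equation}\label{eq:bound}
N(k)\geq\sum_{\substack{5\leq p\leq k+1\\ p\ \mathrm{prime}}}(p-1).
\end{equation}
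In particular, $N(k)/k\to\infty$.
\end{theorem}

\begin{proof}
Fix $k$, and let $A=\C[\eps]/(\eps^{k+1})$. Apply $\d_\chi$ to~\eqref{eq:assumption}, and set $Q=t_1=0$. By the chain rule, we get an equality in $A$ of the form
\begin{equation}\label{eq:factor}
\sum_g\eps^{2g}\langle\phi,\psi,\chi\rangle_{g,0}=\sum_{i=1}^{N(k)}\alpha_i(\phi,\psi)\,\beta_i(\chi).
\end{equation}

Let $\Sigma$ be the set of roots of unity of prime order $p$, where $5\leq p\leq k+1$. Its cardinality is the right hand side of~\eqref{eq:bound}. Let $\Sigma'\supset\Sigma$ be a finite set that contains the eigenvalues on the cotangent lines of all automorphisms of three-pointed stable curves with $2g\leq k$. For $\zeta\in\Sigma$, choose a polynomial $E_\zeta(q)$ such that
\[
E_\zeta(q)\equiv\delta_{\zeta,\theta}\mod(q-\theta)^{2k+1}\qquad\text{for all }\theta\in\Sigma' .
\]
Let $\mathcal O_{pt}\in K$ be the class of a point. Consider the square matrix over $A$
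\[
B_{\zeta\theta}:=\sum_g\eps^{2g}\big\langle\mathcal O_{pt}E_{\zeta^{-2}},E_{\zeta^{-2}},E_\theta\big\rangle_{g,0},\qquad\zeta,\theta\in\Sigma .
\]

In degree $0$, the moduli space is $\oM_{g,3}\times X$. Its virtual structure sheaf is $\lambda_{-1}(\mathbb E\boxtimes T^*X)$, where $\mathbb E$ is the Hodge bundle and $\lambda_{-1}=\sum(-1)^i\wedge^i$, see~\cite{Lee}. So the coefficient of $\eps^{2g}$ in $B_{\zeta\theta}$ is $\chi(\oM_{g,3},\mathcal E)$, where
\[
\mathcal E=\lambda_{-1}(\mathbb E)^{\dim X}\,E_{\zeta^{-2}}(L_1)\,E_{\zeta^{-2}}(L_2)\,E_\theta(L_3).
\]
Kawasaki's Riemann--Roch formula~\cite{Kaw} expresses it as an integral over the inertia stack, that is, over the moduli space of curves with an automorphism~$h$:
\[
\chi(\oM_{g,3},\mathcal E)=\int_{I\oM_{g,3}}\frac{\mathrm{ch}(\operatorname{tr}_h\mathcal E)}{\mathrm{ch}(\operatorname{tr}_h\lambda_{-1}\mathcal N^*)}\operatorname{td}(I\oM_{g,3}).
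\]
Here $\mathcal N$ is the normal bundle, and $\operatorname{tr}_h$ multiplies each eigenbundle of $h$ by its eigenvalue. Since $\dim\oM_{g,3}=3g\leq2k$, a factor $E_\theta(L_i)$ contributes $1$ on the components where $h$ acts on $L_i$ by $\theta$, and $0$ on all other components.

Let $p$ be the order of $\zeta$. By Lemma~\ref{lemma:curve}, no component contributes to $B_{\zeta\theta}$ if $2g<p-1$, or if $2g=p-1$ and $\theta\neq\zeta$. If $2g=p-1$ and $\theta=\zeta$, exactly one component contributes. It is a point $(C,h)$, and its contribution is
\[
\frac1{|\mathrm{Aut}(C,x_1,x_2,x_3,h)|}\cdot
\frac{\det\big(1-h\,|\,H^0(C,\omega_C)\big)^{\dim X}}{\det\big(1-h\,|\,\mathcal N^*\big)} .
\]
This number is not zero: $C/h$ is rational, so $C$ has no invariant holomorphic differentials.

We conclude that $B=\operatorname{diag}(\eps^{\operatorname{ord}(\zeta)-1})\,B'$, where $B'$ modulo $\eps$ is diagonal with non-zero diagonal entries. So $B'$ is invertible over $A$, and the columns of $B$ span the module
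\[
\bigoplus_{\zeta\in\Sigma}\eps^{\operatorname{ord}(\zeta)-1}A .
\]
All summands are non-zero, so this module needs $|\Sigma|$ generators. On the other hand, by~\eqref{eq:factor} it is contained in a module with $N(k)$ generators. Over a quotient of a principal ideal domain, a submodule of such a module needs at most $N(k)$ generators. This proves~\eqref{eq:bound}. By the prime number theorem, its right hand side is asymptotic to $k^2/(2\log k)$.
\end{proof}

Suppose now that $\exp(F_X/\eps^2)$ is a tau-function of a hierarchy with $n$ dependent variables, with the descendant variables as times. Suppose also that the coefficient of $\eps^k$ in the two-point functions involves derivatives of order at most $C(k+1)$, for some constant $C$. This is the case for the hierarchies of Dubrovin and Zhang. It is also the case for lattice hierarchies, such as the Toda and the discrete KdV hierarchies, after the shift operator $\exp(\eps\d_x)$ is expanded in $\eps$.

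Take for the $f_i$ the jets of the dependent variables, minus their values at the origin. Then~\eqref{eq:assumption} holds with $N(k)\leq n(C(k+1)+1)$, which contradicts Theorem~\ref{thm:infinite}. So, for every target and for every choice of the space variable, a hierarchy of this type that governs quantum $K$-theory must have infinitely many dependent variables.


\end{document}
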